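\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\ima}{\mathbf{i}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bd}{\partial}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Donaldson invariants without Fukaya-Floer homology]
{The shape of the Donaldson invariants without Fukaya-Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's formula, in terms of modular forms, for
the Donaldson invariants of a $4$-manifold with $b_1=0$ and $b^+>1$, not
necessarily of simple type. It uses only the ordinary Floer homology of a
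surface times a circle and the blow-up formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $X$ is a smooth, closed, connected, oriented $4$-manifold with
$b_1=0$ and $b^+>1$ odd, and a homology orientation is fixed. To each
$w\in H^2(X;\ZZ)$ there corresponds a Donaldson invariant~\cite{KM}, which is
a linear map
\[
 D^w_X:\bA(X)=\Sym^*(H_0(X)\oplus H_2(X))\to\CC .
\]
Homology has complex coefficients unless we say otherwise, and $H^2$ is
identified with $H_2$ by Poincar\'e duality. We write $x$ for the class of a
point, $Q$ for the intersection form and $d_0=-w^2-\frac32(1+b^+)$. Let
$\iota$ be the automorphism of $\bA(X)$ which sends $x$ to $-x$ and each
$D\in H_2(X)$ to $\ima D$, where $\ima=\sqrt{-1}$. The dimension formula and
the orientation conventions for the moduli spaces give
\begin{equation}
\label{eqn:standard}
 D^w_X\circ\iota=\ima^{d_0}D^w_X,\qquad D^{w+2a}_X=(-1)^{a^2}D^w_X .
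\end{equation}

When $x^2-4$ annihilates the invariants, $X$ is said to be of simple type, and
the invariants are described by the structure theorem of Kronheimer and
Mrowka~\cite{KM} and Fintushel and Stern~\cite{FS}. In general some power of
$x^2-4$ annihilates them. This finite type property is due to
Mu\~noz~\cite{hff} (see also~\cite{Froyshov,Wieczorek}), who went on to
show~\cite{basic} that
\begin{equation}
\label{eqn:basic}
\begin{split}
 D^w_X(e^{D+\lambda x})={}&e^{Q(D)/2+2\lambda}\sum_K p_K(D,\lambda)e^{K\cdot D}\\
 &+\ima^{-d_0}e^{-Q(D)/2-2\lambda}\sum_K p_K(\ima D,-\lambda)e^{\ima K\cdot D}
\end{split}
\end{equation}
for finitely many classes $K$ and non-zero polynomials $p_K$. The $K$ are the
\emph{basic classes}; we regard them as elements of $H^2(X;\ZZ)$ modulo
torsion. The \emph{order of finite type} of $K$ is
$d(K)=2\deg_\lambda p_K$ (see~\cite{adjuncti,main}). We quote~\eqref{eqn:basic}
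only to fix this terminology, and will obtain it again below.

The precise form of the $p_K$ was conjectured by Kronheimer and
Mrowka~\cite{Kr}, derived on physical grounds by Moore and Witten~\cite{MW},
and established by Mu\~noz in~\cite{main}. The aim of this paper is a simpler
proof of his result.

\begin{thm}[{\cite[theorem 1]{main}}]
\label{thm:main}
With the notation of section~\ref{sec:modular}, consider the power series in
$q=e^{2\pi\ima\tau}$
\[
 h=\frac12\theta_2(\tau)\theta_3(\tau),\qquad
 V=-\frac{3e_1(\tau)}{h^2},\qquad
 T=-\frac{G_2(\tau)+e_1(\tau)/2}{h^2}.
\]
The basic classes $K$ of $X$ are characteristic, and neither they nor the
numbers $d(K)$ depend on $w$. There are power series $f_K\in\CC[[q]]$, unique
modulo $q^{d(K)/2+1}$, such that for all $w\in H^2(X;\ZZ)$ and $D\in H_2(X)$
\begin{align*}
 D^w_X(e^{D+\lambda x})={}&\sum_K(-1)^{\frac{K\cdot w+w^2}{2}}
 \Big[q^{-d(K)/2}f_K\,e^{V\lambda+TQ(D)+K\cdot D/2h}\Big]_{q^0}\\
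 &+\ima^{-d_0}\sum_K(-1)^{\frac{K\cdot w+w^2}{2}}
 \Big[q^{-d(K)/2}f_K\,e^{-V\lambda-TQ(D)+\ima K\cdot D/2h}\Big]_{q^0},
\end{align*}
where $[\,\cdot\,]_{q^0}$ is the constant term of a Laurent series in $q$.
They satisfy $f_{-K}\equiv(-1)^{(1+b^+)/2}f_K$ modulo $q^{d(K)/2+1}$.
\end{thm}

The proof in~\cite{main} starts from~\eqref{eqn:basic} and from the
Fukaya-Floer homology of $\Sigma\times\bS^1$, computed in~\cite{hff}. It
extracts a sequence of unknown universal series from a subalgebra of that
homology, reduces them to two by comparing different surfaces, and identifies
these two with the blow-up formula. Fukaya-Floer homology is needed there
because ordinary Floer homology gives relations only on classes orthogonal to
$\Sigma$. It is also used in~\cite{basic} and in the later structure theorems
of~\cite{BS,DIS}.

We use two results from gauge theory: the ring structure of the ordinary Floer
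homology of $\Sigma\times\bS^1$~\cite{floer} and the blow-up
formula~\cite{FS-bl}. Both are already ingredients of the original proof.
Given a class $L$ of large square, we blow up until its proper transform
$\Sigma$ has square zero. Adding exceptional classes to any $D\in H_2(X)$
makes it orthogonal to $\Sigma$, so the Floer relations apply to it. The
blow-up formula is a theta series, and its terms can be separated. This turns
each Floer relation into a family of differential equations on $X$, in which
the eigenvalues are shifted by an integer that we may choose
(proposition~\ref{prop:key}). Choosing the shift to be $K\cdot L$ moves the
class $K$ to the eigenvalue $0$, and there the relation needs no correction
terms, because it is an odd polynomial in $\Sigma$. No unknown series appear.

\begin{rem}
We assume neither finite type, nor~\eqref{eqn:basic}, nor the structure theorem
for simple type. All three come out of the argument. As in~\cite{main}, the
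series $f_K$ are not computed.
\end{rem}

\begin{rem}
Several of our tools are borrowed. Turning Floer relations for
$D^w_X+D^{w+\Sigma}_X$ into differential equations, and applying them to
proper transforms, is the method of~\cite{basic}. Combining exceptional classes
with others to obtain classes orthogonal to an embedded sphere is a device
of~\cite{FS-bl,FS}, also used in~\cite{Wieczorek}. The polynomial computations
in lemma~\ref{lem:relations} follow~\cite[section 5]{floer}. The theta function
form of the blow-up formula is in~\cite{GZ,MW,main}. What we add is
proposition~\ref{prop:key} and its use in section~\ref{sec:proof}.
\end{rem}

Section~\ref{sec:floer} collects the relations coming from Floer homology, and
section~\ref{sec:modular} writes the blow-up formula with theta functions. In
section~\ref{sec:equations} we combine the two into differential equations,
which are solved in section~\ref{sec:proof}.

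\section{Floer homology}
\label{sec:floer}

Let $\Sigma$ be a closed connected oriented surface of genus $g\geq1$, and let
$HF^*_g$ be the instanton Floer cohomology of $\Sigma\times\bS^1$ for the
$SO(3)$-bundle with $w_2$ dual to $\bS^1$. The relative invariants of
$\Sigma\times D^2$ define a ring homomorphism
\[
 \phi:\Sym^*(H_0(\Sigma)\oplus H_2(\Sigma))\otimes\Lambda^*H_1(\Sigma)\to HF^*_g .
\]
Put $\alpha=2\phi(\Sigma)$, $\beta=-4\phi(x)$ and
$\gamma=-2\sum_i\phi(\gamma_i\gamma_{g+i})$, where $\{\gamma_i\}$ is a
symplectic basis of $H_1(\Sigma;\ZZ)$.

\begin{thm}[{\cite[proposition 4, theorem 16 and section 5]{floer}}]
\label{thm:floer}
Define polynomials by $\zeta_0=1$, $\zeta_1=\alpha$ and
\[
 \zeta_{k+1}=\alpha\zeta_k+k^2(\beta+(-1)^k8)\zeta_{k-1}
 +2k(k-1)\gamma\zeta_{k-2},\qquad k\geq1 .
\]
Then $\zeta_g=\zeta_{g+1}=0$ in $HF^*_g$. If $X=X_1\cup(\Sigma\times D^2)$ and
$w\cdot\Sigma$ is odd, then each $z\in\bA(X_1)$ has a relative invariant
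$\phi^w(X_1,z)$, and
$(D^w_X+D^{w+\Sigma}_X)(zz')=\langle\phi^w(X_1,z),\phi(z')\rangle$ for every
$z'$ in the domain of $\phi$.
\end{thm}

Write $\bA(\Sigma^\perp)\subset\bA(X)$ for the subalgebra generated by $x$ and
the classes orthogonal to $\Sigma$. The next lemma is all that we need from
Floer homology.

\begin{lem}
\label{lem:relations}
Let $\Sigma\in H_2(X;\ZZ)$ have $\Sigma^2=0$. There are an integer $g\geq1$ and
polynomials $P_\pm(y,x)$ with the following properties.
\begin{enumerate}
\item If $w\cdot\Sigma$ is odd and $z\in\bA(\Sigma^\perp)$, then
\[
 D^w_X((x^2-4)^gz)=0,\qquad
 (D^w_X\pm D^{w+\Sigma}_X)(P_\pm(\Sigma,x)z)=0 .
\]
\item $P_+(y,2)P_-(y,2)$ is a non-zero constant times
$\prod_{r=-g}^g(y-2r)$, and $y$ divides $P_-(y,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $\Sigma$ by a connected embedded surface. After adding a trivial
handle if necessary, its genus $g$ is odd. Since $b_1(X)=0$, the classes
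$\gamma_i$ vanish in $H_1(X)$, so we set $\gamma=0$ and regard $\zeta_k$ as a
polynomial in $\alpha,\beta$. Classes orthogonal to $\Sigma$ come from the
complement of the surface. Thus theorem~\ref{thm:floer} gives
\begin{equation}
\label{eqn:ideal}
 (D^w_X+D^{w+\Sigma}_X)(\zeta(2\Sigma,-4x)z)=0
 \qquad\text{for }\zeta\in(\zeta_g,\zeta_{g+1}),\ z\in\bA(\Sigma^\perp).
\end{equation}
Replacing $w$ by $w+\Sigma$ changes $d_0$ by $2$ modulo $4$, so
\[
 (D^w_X+D^{w+\Sigma}_X)\circ\iota=\ima^{d_0}(D^w_X-D^{w+\Sigma}_X).
\]
Hence~\eqref{eqn:ideal} also holds for the difference
$D^w_X-D^{w+\Sigma}_X$, with $\zeta(-2\ima\Sigma,4x)$ in place of
$\zeta(2\Sigma,-4x)$. The second equation of (1) therefore holds for
\[
 P_+(y,x)=\zeta_{g+1}(2y,-4x),\qquad P_-(y,x)=\zeta_g(-2\ima y,4x).
\]
The recursion shows that
$(\beta^2-64)\cdot(\zeta_{k-1},\zeta_k)\subset(\zeta_k,\zeta_{k+1})$, so
$(\beta^2-64)^g\in(\zeta_g,\zeta_{g+1})$. Using this element for both the sum
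and the difference gives the first equation of (1).

If $\beta=-(-1)^k8$, the recursion reads $\zeta_{k+1}=\alpha\zeta_k$ and
$\zeta_{k+2}=(\alpha^2-(-1)^k16(k+1)^2)\zeta_k$. As $g$ is odd,
\[
 \zeta_{g+1}(\alpha,-8)=\prod_{|r|\leq g,\ r\text{ odd}}(\alpha-4r),\qquad
 \zeta_g(\alpha,8)=\prod_{|r|\leq g,\ r\text{ even}}(\alpha-4\ima r).
\]
Also $\zeta_k(-\alpha,\beta)=(-1)^k\zeta_k(\alpha,\beta)$ by induction, so
$\alpha$ divides $\zeta_g$. This proves (2).
\end{proof}

\section{Modular forms and the blow-up formula}
\label{sec:modular}

We keep the notation of~\cite{main}. For $\tau$ in the upper half-plane, let
\begin{gather*}
 \theta_1(\tau,z)=\sum_{m\text{ odd}}q^{m^2/8}e^{\pi\ima mz},\qquad
 \theta(\tau,z)=-\ima\sum_{m\text{ odd}}(-1)^{\frac{m-1}2}q^{m^2/8}e^{\pi\ima mz},\\
 \theta_1(\tau)=\theta_1(\tau,0),\qquad
 \theta_2(\tau)=\sum_{l\in\ZZ}(-1)^lq^{l^2/2},\qquad
 \theta_3(\tau)=\sum_{l\in\ZZ}q^{l^2/2},
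\end{gather*}
and $G_2(\tau)=-\frac1{24}+\sum_{l>0}\sum_{d|l}d\,q^l$. For the lattice
$\omega(\ZZ+\tau\ZZ)$, denote the values of the Weierstrass $\wp$-function at
$\omega/2$, $\omega\tau/2$, $\omega(1+\tau)/2$ by
$(2\pi\ima/\omega)^2e_i(\tau)$, $i=1,2,3$. We use the following classical
identities~\cite{Ch,Lawden}. First,
\[
 e_1=-\tfrac1{12}(\theta_2^4+\theta_3^4),\qquad
 e_2-e_1=\tfrac14\theta_3^4,\qquad e_3-e_1=\tfrac14\theta_2^4 .
\]
Second, the Weierstrass $\sigma$-function of the lattice, and the
$\sigma$-function associated with the half-period $\omega/2$, are respectively
\begin{equation}
\label{eqn:sigma}
 e^{-4\pi^2G_2t^2/\omega^2}\,
 \frac{\omega\,\theta(\tau,t/\omega)}{\pi\theta_1(\tau)\theta_2(\tau)\theta_3(\tau)}
 \qquad\text{and}\qquad
 e^{-4\pi^2G_2t^2/\omega^2}\,\frac{\theta_1(\tau,t/\omega)}{\theta_1(\tau)} .
\end{equation}
The series of theorem~\ref{thm:main} begin
\[
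 2h=1-4q+\cdots,\qquad V=2+64q+\cdots,\qquad T=\tfrac12+8q+\cdots .
\]

\begin{thm}[\cite{FS-bl}]
\label{thm:blowup}
Let $\sigma$ be the Weierstrass $\sigma$-function of the cubic $4y^3-g_2y-g_3$,
where $g_2=4(x^2/3-1)$ and $g_3=(8x^3-36x)/27$, and let $\sigma_3$ be the
$\sigma$-function associated with its root $-x/3$. Put
\[
 B(x,t)=e^{-xt^2/6}\sigma_3(t)=1+\cdots,\qquad
 S(x,t)=e^{-xt^2/6}\sigma(t)=t+\cdots,
\]
which lie in $\CC[x][[t]]$. If $\tilde X=X\#\CPb$ has exceptional class $E$,
then for all $w\in H^2(X;\ZZ)$ and $z\in\bA(X)$
\[
 D^w_{\tilde X}(ze^{tE})=D^w_X(zB(x,t)),\qquad
 D^{w+E}_{\tilde X}(ze^{tE})=D^w_X(zS(x,t)).
\]
\end{thm}

The exposition in~\cite{FS-bl} is for simply connected $X$, a hypothesis which
is noted there to be unnecessary. For odd $m$, define
\[
 c_m=\frac{q^{m^2/8}}{\theta_1(\tau)}
 =q^{(m^2-1)/8}\big(\tfrac12+\cdots\big)\in\CC[[q]].
\]
Note that $c_1=c_{-1}$ is a unit, while $q$ divides every other $c_m$.

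\begin{lem}
\label{lem:theta}
In $\CC[[q,t]]$ we have
\[
 B(V,t)=e^{-Tt^2}\sum_{m\text{ odd}}c_me^{mt/2h},\qquad
 S(V,t)=e^{-Tt^2}\sum_{m\text{ odd}}(-1)^{\frac{m-1}2}c_me^{mt/2h}.
\]
\end{lem}

\begin{proof}
A cubic of the form $4y^3-g_2y-g_3$ is determined by one root and the
derivative at that root. The cubic of theorem~\ref{thm:blowup} has derivative
$4$ at $-x/3$. Take $\omega=2\pi\ima h$. The cubic of the lattice
$\omega(\ZZ+\tau\ZZ)$ has roots $e_i/h^2$, and at the root $e_1/h^2=-V/3$ its
derivative is $4(e_1-e_2)(e_1-e_3)/h^4=4$. So the two cubics agree when $x=V$,
and then $\sigma$ and $\sigma_3$ are the two functions in~\eqref{eqn:sigma}.
The lemma follows, since $-4\pi^2G_2/\omega^2-V/6=-T$ and
$\omega/(\pi\theta_2\theta_3)=\ima$.
\end{proof}

\section{Differential equations for the Donaldson invariants}
\label{sec:equations}

Given $w\in H^2(X;\ZZ)$ and $L\in H_2(X;\ZZ)$ with $N=L^2>0$, put
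\begin{equation}
\label{eqn:setup}
 \tilde X=X\#N\CPb,\qquad \Sigma=L+E_1+\cdots+E_N,\qquad \tilde w=w+kE_1,
\end{equation}
where $E_1,\ldots,E_N$ are the exceptional classes and $k\in\{0,1\}$ is chosen
so that $\tilde w\cdot\Sigma=w\cdot L-k$ is odd. Then $\Sigma^2=0$, so
lemma~\ref{lem:relations} applies to $\tilde X$, with $g$ and $P_\pm$ depending
only on $L$. A class $D+\sum t_iE_i$, with $D\in H_2(X)$, is orthogonal to
$\Sigma$ exactly when $\sum t_i=D\cdot L$.

\begin{lem}
\label{lem:finite}
There is $n\geq1$ such that $(x^2-4)^n$ annihilates all the Donaldson
invariants of $X$ and of its iterated blow-ups.
\end{lem}

\begin{proof}
Fix $L$ as above and let $n=g$. Apply the first equation of
lemma~\ref{lem:relations}(1) to $z=a(x)e^{D+(D\cdot L)E_1}$, where
$a\in\CC[x]$. By theorem~\ref{thm:blowup},
\[
 D^w_X\big((x^2-4)^na(x)F(x,D\cdot L)e^D\big)=0,
\]
where $F=B$ if $k=0$ and $F=S$ if $k=1$. In both cases $F$ is $t^k$ times a
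unit of $\CC[x][[t]]$. As $a$ is arbitrary, we may cancel the unit, and
get $(D\cdot L)^kD^w_X((x^2-4)^na(x)e^D)=0$ as a power series in $D$. The
linear form $D\mapsto D\cdot L$ is non-zero, so it can be cancelled too. This
proves the claim for $X$. For the blow-ups it follows from
theorem~\ref{thm:blowup} and~\eqref{eqn:standard}.
\end{proof}

Fix such an $n$, and let $R=\CC[q]/(q^n)$. We now encode the invariants of $X$,
and in the same way those of its blow-ups, in power series with coefficients
in $R$. Since $V=2+64q+\cdots$, the substitution $x=V$ identifies
$\CC[x]/(x-2)^n$ with $R$. The pairing $[q^{1-n}ab]_{q^0}$ on $R$ is
non-degenerate. Choose $\rho\in\CC[x]$ congruent to $1$ modulo $(x-2)^n$ and to
$0$ modulo $(x+2)^n$. By lemma~\ref{lem:finite}, for each $z\in\bA(X)$ there is
a unique $\Phi^w_X(z)\in R$ such that
\[
 D^w_X(\rho(x)a(x)z)=\big[q^{1-n}a(V)\,\Phi^w_X(z)\big]_{q^0}
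 \qquad\text{for all }a\in\CC[x].
\]
The map $\Phi^w_X$ is linear and $\Phi^w_X(xz)=V\Phi^w_X(z)$. Because
$\rho(x)+\rho(-x)\equiv1$ modulo $(x^2-4)^n$,
equation~\eqref{eqn:standard} gives
$D^w_X(z)=D^w_X(\rho z)+\ima^{-d_0}D^w_X(\rho\,\iota(z))$. Therefore
\begin{equation}
\label{eqn:recover}
 D^w_X(e^{D+\lambda x})=\big[q^{1-n}e^{V\lambda}\Phi^w_X(e^D)\big]_{q^0}
 +\ima^{-d_0}\big[q^{1-n}e^{-V\lambda}\Phi^w_X(e^{\ima D})\big]_{q^0}.
\end{equation}
Define a formal power series $Z^w_X$ on $H_2(X)$, with coefficients in $R$, by
\begin{equation}
\label{eqn:Z}
 \Phi^w_X(e^D)=e^{TQ(D)}Z^w_X(D/2h).
\end{equation}

Theorem~\ref{thm:blowup} and lemma~\ref{lem:relations}(1) allow an arbitrary
polynomial in $x$ as a factor of $z$, so they hold for $\Phi$ as well, with $V$
in place of $x$. As $Q(D+tE)=Q(D)-t^2$, lemma~\ref{lem:theta} turns the blow-up
formula for $X\#\CPb$ into
\begin{equation}
\label{eqn:Zblowup}
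 Z^{w+lE}_{X\#\CPb}(D+tE)=Z^w_X(D)\sum_{m\text{ odd}}(-1)^{\frac{l(m-l)}2}c_me^{mt}.
\end{equation}
The cases $l=0,1$ are theorem~\ref{thm:blowup}, and the other integers $l$
follow from~\eqref{eqn:standard}. The sum is finite, since almost all $c_m$ are
zero in $R$. Next, in the situation of~\eqref{eqn:setup}, write $\bd_\Sigma$
for the derivative in the direction $\Sigma$. For $D\in\Sigma^\perp$ we have
$Q(D+s\Sigma)=Q(D)$, so inserting $\Sigma$ in $\Phi(e^D)$ amounts to applying
$\bd_\Sigma/2h$ to $Z$. Lemma~\ref{lem:relations}(1) thus becomes
\begin{equation}
\label{eqn:Zfloer}
 P_\pm\Big(\frac{\bd_\Sigma}{2h},V\Big)
 \big(Z^{\tilde w}_{\tilde X}\pm Z^{\tilde w+\Sigma}_{\tilde X}\big)=0
 \qquad\text{on }\Sigma^\perp .
\end{equation}

\begin{prop}
\label{prop:key}
Let $L\in H_2(X;\ZZ)$, and let $j$ be an integer with $j\equiv L^2\pmod2$ and
$|j|\leq L^2-2n$. Let $P_\pm$ be the polynomials attached to $L$ above. Then
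for every $w$, on the whole of $H_2(X)$,
\begin{equation}
\label{eqn:key}
 P_\pm\Big(\frac{\bd_L-j}{2h},V\Big)
 \Big(Z^w_X\mp(-1)^{\frac{j+L^2}2+w\cdot L}Z^{w+L}_X\Big)=0 .
\end{equation}
\end{prop}

\begin{proof}
Fix one of the two signs. For any $j\equiv N=L^2\pmod 2$, let $F_j(D)$ denote
the left hand side of~\eqref{eqn:key}. For an $N$-tuple $\bm=(m_i)$ of odd
integers put $c_\bm=\prod c_{m_i}$ and $j(\bm)=-\sum m_i$.

Expand the two series in~\eqref{eqn:Zfloer} at $D+\sum t_iE_i$
using~\eqref{eqn:Zblowup}. Up to a common sign, their $\bm$-th terms are
\[
 c_\bm e^{\bm\cdot t}Z^w_X(D)\qquad\text{and}\qquad
 (-1)^{\sum\frac{m_i-1}2-k}c_\bm e^{\bm\cdot t}Z^{w+L}_X(D).
\]
As $w\cdot L-k$ is odd, the sign in the second term is
$-(-1)^{(j(\bm)+N)/2+w\cdot L}$. The operator
$\bd_\Sigma=\bd_L+\sum\bd/\bd t_i$ acts on both terms as $\bd_L-j(\bm)$.
So~\eqref{eqn:Zfloer} says that
\[
 \sum_\bm\pm\,c_\bm e^{\bm\cdot t}F_{j(\bm)}(D)=0
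 \qquad\text{whenever }\sum t_i=D\cdot L .
\]
Substituting $t_i=u_i+(D\cdot L)/N$, we find that for all $D$
\begin{equation}
\label{eqn:separate}
 \sum_\bm\pm\,c_\bm\,e^{-j(\bm)(D\cdot L)/N}F_{j(\bm)}(D)\;e^{\bm\cdot u}=0
 \qquad\text{whenever }\sum u_i=0 .
\end{equation}
This is a finite sum, and distinct exponentials in $u$ are linearly
independent. Two tuples give the same exponential on the hyperplane
$\sum u_i=0$ only if they differ by an integer multiple of $(2,\ldots,2)$.

Now let $j$ be as in the statement. Take $\bm$ with $(N-j)/2$ entries equal to
$1$ and $(N+j)/2$ entries equal to $-1$. Then $j(\bm)=j$, the coefficient
$c_\bm$ is a unit, and each sign occurs at least $n$ times in $\bm$. Any other
tuple $\bm'$ giving the same exponential therefore has at least $n$ entries of
absolute value at least $3$. Hence $q^n$ divides $c_{\bm'}$, that is,
$c_{\bm'}=0$ in $R$. So the $\bm$-th term of~\eqref{eqn:separate} vanishes by
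itself, and $F_j=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For any $K\in H^2(X;\CC)$, the classes $L$ with
\begin{equation}
\label{eqn:large}
 L^2\geq|K\cdot L|+2n
\end{equation}
generate $H_2(X;\ZZ)$. Indeed, if $H$ and $A$ are integral classes and $H^2>0$,
then both $lH$ and $A+lH$ satisfy~\eqref{eqn:large} for large $l$.

\begin{prop}
\label{prop:Z}
There are elements $a_K\in R$, independent of $w$, indexed by the
characteristic classes $K$ in $H^2(X;\ZZ)$ modulo torsion and almost all zero,
such that
\[
 Z^w_X(D)=\sum_K(-1)^{\frac{K\cdot w+w^2}2}a_K\,e^{K\cdot D}.
\]
\end{prop}

\begin{proof}
Let $L^2\geq2n$ and take $j=L^2-2n$ in proposition~\ref{prop:key}. Eliminating
$Z^{w+L}_X$ between the two equations~\eqref{eqn:key} gives
\[
 (P_+P_-)\Big(\frac{\bd_L-j}{2h},V\Big)Z^w_X=0 .
\]
By lemma~\ref{lem:relations}(2), this operator is congruent modulo $q$ to a
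non-zero multiple of $p(\bd_L)$, where $p(y)=\prod_{r=-g}^g(y-j-2r)$. So
$p(\bd_L)Z^w_X=q\,M(\bd_L)Z^w_X$ for some $M\in R[y]$, and since $q^n=0$,
\begin{equation}
\label{eqn:ode}
 p(\bd_L)^nZ^w_X=0 .
\end{equation}
We can choose a basis of $H_2(X)$ consisting of such classes $L$. Solving these
constant coefficient equations one variable at a time, we obtain a finite sum
\[
 Z^w_X(D)=\sum_Ka^w_K(D)\,e^{K\cdot D},
\]
where $K\in H^2(X;\CC)$ and each $a^w_K$ is a polynomial with coefficients in
$R$. Such a decomposition is unique. If $a^w_K\neq0$, then~\eqref{eqn:ode}
forces $p(K\cdot L)=0$. Thus $K\cdot L$ is an integer congruent to $L^2$ modulo
$2$ whenever $L^2\geq2n$. These classes generate $H_2(X;\ZZ)$ and $L^2$ is
additive modulo $2$, so $K$ is integral and characteristic.

Now fix a characteristic $K$ and put $b^w=(-1)^{(K\cdot w+w^2)/2}a^w_K$. Let
$L$ satisfy~\eqref{eqn:large}. Then $j=K\cdot L$ is allowed in
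proposition~\ref{prop:key}, and the coefficient of $e^{K\cdot D}$
in~\eqref{eqn:key} gives
\[
 P_+\Big(\frac{\bd_L}{2h},V\Big)(b^w-b^{w+L})=0,\qquad
 P_-\Big(\frac{\bd_L}{2h},V\Big)(b^w+b^{w+L})=0 .
\]
By lemma~\ref{lem:relations}(2), we have $P_-=yU$ for a polynomial $U(y,x)$,
and neither $P_+$ nor $U$ vanishes at $(0,2)$. On polynomials with coefficients
in $R$, the commuting operators $\bd_L/2h$ and $V-2$ are locally nilpotent. So
$P_+(\bd_L/2h,V)$ and $U(\bd_L/2h,V)$ are invertible there. The first equation
now gives $b^{w+L}=b^w$, and then the second gives $\bd_Lb^w=0$. This holds for
all $w$ and for a set of classes $L$ which generates $H_2(X;\ZZ)$. Hence $b^w$
is a constant $a_K\in R$ which does not depend on $w$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
For each $K$ with $a_K\neq0$ write $a_K=q^{n-1-\delta_K}f_K$, where
$0\leq\delta_K\leq n-1$ and $f_K\in\CC[[q]]$ has non-zero constant term.
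Substituting proposition~\ref{prop:Z} in~\eqref{eqn:Z} and~\eqref{eqn:recover}
gives the formula of the theorem, summed over these $K$ and with $\delta_K$ in
place of $d(K)/2$.

That formula has the form~\eqref{eqn:basic}, with
\[
 p_K(D,\lambda)=(-1)^{\frac{K\cdot w+w^2}2}\Big[q^{-\delta_K}f_K\,
 e^{(V-2)\lambda+(T-\frac12)Q(D)+(\frac1{2h}-1)K\cdot D}\Big]_{q^0}.
\]
The exponent is divisible by $q$, so $p_K$ is a polynomial. Its degree in
$\lambda$ is exactly $\delta_K$, because $V-2=64q+\cdots$ and $f_K$ is a unit.
Since the polynomials in~\eqref{eqn:basic} are determined by $D^w_X$, the basic
classes are the $K$ with $a_K\neq0$, and $d(K)=2\delta_K$, for every $w$.

The polynomial $p_K(0,\lambda)$ determines the numbers
$[q^{-\delta_K}f_K(V-2)^l]_{q^0}$ for $0\leq l\leq\delta_K$. These determine
$f_K$ modulo $q^{\delta_K+1}$, which proves uniqueness. Finally,
applying~\eqref{eqn:standard} twice gives $Z^w_X(-D)=(-1)^{d_0}Z^w_X(D)$. For
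$w=0$ this says that $a_{-K}=(-1)^{(1+b^+)/2}a_K$, which is the asserted
symmetry.
\end{proof}

\begin{rem}
By~\eqref{eqn:Zblowup}, the coefficients for $X\#\CPb$ are
$a_{K+mE}=c_ma_K$. So $K+mE$ is basic exactly when $K$ is basic, $m$ is odd and
$(m^2-1)/4\leq d(K)$, and in that case $d(K+mE)=d(K)-(m^2-1)/4$. This recovers
the description of the basic classes of a blow-up given in~\cite{main}.
\end{rem}

\end{document}
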